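# Dark matter and technicolor from a unified gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kainulainen, Tuominen and Virkajärvi obtained a dark matter candidate from the fermions that make the gauge couplings meet in a technicolor model. The equality of the couplings was assumed, and no unified theory implying it was known. We construct one. It is a renormalizable $SU(3)^8\rtimes Z_8$ theory with a single gauge coupling, whose light fermions are those of the model together with sterile neutrinos. Technicolor is included in the unification, the proton is stable to all orders in perturbation theory, and the dark triplet and doublet come from one octet. Eight factors are the minimum in this class of theories. We also show, for arbitrary representations, that the model cannot come from a simple group commuting with technicolor, and that a simple group containing $SU(3)$ technicolor needs an embedding index of at least 12. Finally, we find in closed form CP-conserving thermal relics with no tree-level nuclear scattering, for which the new leptons also cancel in $h\to\gamma\gamma$. As in the original model, the TeV-scale flavor dynamics is only parametrized.

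**Keywords:** dark matter, grand unification, technicolor

## 1 Introduction

The Standard Model (SM) explains neither the smallness of the Higgs mass nor the existence of dark matter (DM). Technicolor addresses the first problem by generating the weak scale dynamically, but it has proved hard to combine with grand unification [1,2]. Gudnason, Ryttov and Sannino [3] noticed that the SM couplings meet very accurately if one technidoublet is accompanied by a new lepton family, a weak triplet fermion and a color octet fermion.

Kainulainen, Tuominen and Virkajärvi showed that the neutral states of this spectrum provide a weakly interacting massive particle (WIMP) [4,5]. In ref. [5] they treated the full singlet–doublet–triplet mixing and found viable points in a numerical scan. In ref. [6] they added a technicolor octet and further techniflavors, and found that all four couplings can meet near $2\times10^{15}$ GeV. To our knowledge this is the strongest existing result on the model.

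These works assume the boundary condition $\alpha_1=\alpha_2=\alpha_3$ without a gauge theory that enforces it. The $SU(5)\times SU(5)$ embedding proposed in ref. [3] does not do so. There the weak group is diagonal while color lies in one factor, so equal couplings give $\alpha_3=2\alpha_2$. The lightness of the adjoint fermions is also unexplained, and the unification scale is low enough to endanger the proton.

In this paper we supply the missing theory. Section 2 gives its fields, vacuum and light spectrum. The construction extends trinification [7] and its generalizations to more $SU(3)$ factors [8,9]. The new ingredient is a set of completely broken factors that allow three quark families and one technifamily to coexist with a symmetry exchanging color and technicolor. The corresponding idea in graph theory, realizing an asymmetric graph inside a symmetric one, is well known [10]. In section 3 we compute the gauge couplings and the relic density. In section 4 we show that the obvious simpler embeddings fail, and discuss the experimental constraints.

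## 2 The model

We take the version of the model with three technicolors, whose low energy gauge group is
$$H=SU(3)_c\times SU(3)_{\rm TC}\times SU(2)_L\times U(1)_Y .$$
In addition to the three SM families, its left-handed fermions are
$$
\begin{gathered}
Q=(1,3,2)_{1/6},\quad U^c=(1,\bar3,1)_{-2/3},\quad D^c=(1,\bar3,1)_{1/3},\\
L=(1,1,2)_{-1/2},\quad E^c=(1,1,1)_1,\quad \beta=(1,1,1)_0,\\
\omega=(1,1,3)_0,\quad \tilde g=(8,1,1)_0,\quad \tilde G=(1,8,1)_0 .
\end{gathered}\tag{2.1}
$$
This is the content of ref. [5] together with the SM-neutral octet $\tilde G$ of ref. [6].

### 2.1 Fields and symmetries

Consider eight nodes $i\in Z_8$, each with a symmetry $U(3)_i\times U(1)'_i$ of which only $SU(3)_i$ is gauged. The Lagrangian is invariant under $i\to i+1$, so there is one gauge coupling $g_G$. We also impose a parity $P$ and a phase symmetry acting only on $\beta$. We write $(i,j)$ for the representation $(3,\bar3)$ of $U(3)_i\times U(3)_j$, and call it an arrow from $i$ to $j$. The fields are listed in table 1.

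| Field | Representation | $U(1)'_i$ | $P$ |
|---|---|---|---|
| *Weyl fermions* | | | |
| $q_i$ (three copies) | $(i,i+1)$ | 0 | $+$ |
| $\ell_i$ (three copies) | $(i,i-2)$ | 0 | $+$ |
| $\ell'_i$ | $(i,i-2)$ | 0 | $-$ |
| $t_i$ | $(i,i-3)$ | 0 | $-$ |
| $\lambda_i$ | octet of $SU(3)_i$ | 1 | $-$ |
| $\zeta,\ \beta$ | singlets | 0 | $-$ |
| *Scalars* | | | |
| $\Phi_{ij}=\Phi_{ji}^\dagger$, $i\ne j$ | $(i,j)$ | 0 | $+$ |
| $\Sigma_{ij}$, $j-i=1,-2,-3$ | $(i,j)\otimes\det_i^{-1}\det_j$ | 0 | $+$ |
| $X_i$ | $(i,i-2)$ | 1 | $+$ |
| $\phi_i$ (a $3\times3$ matrix) | three triplets of $U(3)_i$ | 0 | $+$ |
| $\rho_i$ | singlet | $-2$ | $+$ |
| $\sigma_i$ | real singlet | 0 | $+$ |

**Table 1.** Fields of the unified theory.

Eight fermion arrows enter and eight leave every node, so the gauge anomalies cancel. The parity $P$ has no gauge anomaly either, since an instanton of any node has $12+6$ zero modes of odd parity.

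Let $\Psi_{ij}$ denote any fermion arrow. The allowed Yukawa interactions are
$$
{\rm Tr}\,\Psi_{ij}\Psi'_{jk}\Phi_{ki},\qquad \epsilon\epsilon\,\Psi_{ij}\Psi'_{ij}\Sigma_{ij},\qquad {\rm Tr}\,X_i^\dagger\lambda_i\ell'_i,\qquad \rho_i{\rm Tr}\,\lambda_i^2,\qquad \zeta\,{\rm Tr}\,\Phi_{ij}^\dagger\Psi_{ij},
\tag{2.2}
$$
restricted to $P$-even combinations, and $\zeta\zeta\sum_i\sigma_i$. Their coefficients are $Z_8$ invariant and otherwise generic.

### 2.2 Symmetry breaking

We identify the nodes as
$$0=R,\qquad 1=c,\qquad 2=L,\qquad 5={\rm TC},$$
and call the remaining nodes $a,b\in\{3,4,6,7\}$ spectators. Let $e^r{}_s$ be the matrix with a single unit entry in row $r$ and column $s$. In appendix A we give a $Z_8$-invariant quartic potential whose global minimum is, up to symmetries,
$$
\begin{gathered}
\sigma_0=\rho_0=\rho_a=M_U,\qquad \phi_a=\Phi_{ab}=\Sigma_{ab}=M_U\mathbb 1,\\
\Phi_{20}=M_U\,e^3{}_3,\qquad X_2=\Sigma_{20}=M_U\,e^3{}_2 ,
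\end{gathered}\tag{2.3}
$$
with all other fields zero. The minimum is nondegenerate, so the breaking pattern holds for an open set of couplings. All physical scalars are heavy except the $H$-neutral Goldstone bosons of the broken global phases.

The fields $\phi_a$ break the spectator groups completely. The second line of eq. (2.3) is the usual trinification vacuum. It leaves $SU(2)_L$ and the generator
$$
Y={\rm diag}(-\tfrac16,-\tfrac16,\tfrac13)_L+{\rm diag}(-\tfrac23,\tfrac13,\tfrac13)_R
\tag{2.4}
$$
unbroken. The unbroken gauge algebra is therefore that of $H$.

### 2.3 Mass terms and the light spectrum

The 64 fermion arrows fall into three classes, according to how many of their ends are spectators. The first interaction in eq. (2.2) gives a mass to a two-step path if its ends are both spectators, or are the nodes 0 and 2. The only such paths with a spectator in the middle are $t_6q_3$, $q_6t_7$, $q_2t_3$ and $t_2q_7$, and $P$ forbids all four. We can therefore treat the classes separately.

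*Two spectator ends.* These are the 12 arrows $q_3,q_6,\ell_6,\ell'_6,t_6,t_7$. The second interaction in eq. (2.2) gives them the mass form $({\rm Tr}\Psi)^2-{\rm Tr}\Psi^2$, multiplied by a generic flavor matrix. This form is nondegenerate, so they are all heavy.

*One spectator end.* These 40 arrows are listed in table 2.

| Node | Incoming | Outgoing | Pairing |
|---|---|---|---|
| 0 | $q_7,\ t_3$ | $\ell_0,\ \ell'_0$ | $q_7\ell_0,\ \ t_3\ell'_0$ |
| 1 | $\ell_3,\ \ell'_3,\ t_4$ | $\ell_1,\ \ell'_1,\ t_1$ | $\ell_3\ell_1,\ \ \ell'_3\ell'_1,\ \ t_4t_1$ |
| 2 | $\ell_4,\ \ell'_4$ | $q_2,\ t_2$ | $\ell_4q_2,\ \ \ell'_4t_2$ |
| 5 | $q_4,\ \ell_7,\ \ell'_7$ | $q_5,\ \ell_5,\ \ell'_5$ | $q_4q_5,\ \ \ell_7\ell_5,\ \ \ell'_7\ell'_5$ |

**Table 2.** Arrows with one spectator end. Each pair in the last column is $P$-even and gets a mass from some $\Phi_{ab}$.

The last column shows that the mass determinant at each node is a nonzero polynomial in the Yukawa couplings. The product of the four determinants is then also a nonzero polynomial. Hence these fields are all heavy for generic couplings, even though $Z_8$ relates the couplings at different nodes.

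*No spectator end.* The remaining 12 arrows are $q_0,q_1,t_0,t_5,\ell_2$ and $\ell'_2$. By eq. (2.4), $q_1$ has hypercharges $(\frac16,\frac16,-\frac13)$ and $q_0$ has $(-\frac23,\frac13,\frac13)$. The term ${\rm Tr}\,q_0q_1\Phi_{20}$ pairs their third components and leaves three families of quarks. In the same way ${\rm Tr}\,t_0t_5\Phi_{20}$ leaves $Q$, $U^c$ and $D^c$.

Each lepton matrix decomposes as
$$
\ell_2\sim\begin{pmatrix}2_{1/2}&2_{-1/2}&2_{-1/2}\\ 1_{1}&1_0&1_0\end{pmatrix}.
\tag{2.5}
$$
The coupling to $\Sigma_{20}$ pairs the doublets in the first and third columns. Each copy of $\ell_2$ thus leaves one SM lepton family and two neutral singlets.

The dark multiplet $\ell'_2$ loses the same two doublets. It also mixes with the octet
$$\lambda_2=3_0+2_{1/2}+2_{-1/2}+1_0$$
through
$$
{\rm Tr}\,X_2^\dagger\lambda_2\ell'_2\;\to\;M_U\sum_{r=1}^3(\lambda_2)^3{}_r\,(\ell'_2)^r{}_2 .
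\tag{2.6}
$$
This pairs the entire second column of $\ell'_2$ with the $2_{1/2}$ and $1_0$ of the octet. The singlet $(\ell'_2)^3{}_3$ couples only to $\zeta$, so those two become heavy together. What survives is
$$\omega,\ L\subset\lambda_2,\qquad E^c=(\ell'_2)^3{}_1 .$$
The triplet and the fourth lepton doublet are therefore parts of a single multiplet.

Finally, $\lambda_0$ and $\lambda_a$ get masses from the $\rho_i$, while $\lambda_1=\tilde g$, $\lambda_5=\tilde G$ and $\beta$ do not. **The massless fermions are thus the three SM families, the fields (2.1), and six $P$-even sterile neutrinos.**

No tuning is needed to keep the fields (2.1) light. The techniquarks, $L$ and $E^c$ are chiral. The masses of $\tilde g$, $\tilde G$ and $\beta$ are forbidden by $U(1)'_1$, $U(1)'_5$ and the phase of $\beta$, which are all unbroken.

For $\omega$, combine a $U(1)'_2$ rotation by an angle $\varepsilon$ with ${\rm diag}(1,e^{i\varepsilon},1)\in U(3)_0$. The two phases cancel on $X_2$. On $\Sigma_{20}$ the phase of the second column cancels that of $\det_0$. No other field in eq. (2.3) is affected. This symmetry is therefore unbroken, and $\omega\to e^{i\varepsilon}\omega$ under it. Soft terms $m_\lambda\sum_i{\rm Tr}\lambda_i^2+m_\beta\beta\beta$ at the TeV scale are consequently technically natural.

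All fields in eq. (2.1) are odd under $P$, while the SM fields and the composite Higgs are even. On the dark sector $P$ is therefore the $Z_2$ of ref. [5]. That $Z_2$ by itself reverses the sign of the $SU(2)_L$ instanton vertex, which has $1+4$ odd zero modes. The three odd technidoublets remove this anomaly.

### 2.4 Effective mass terms and couplings

Following ref. [5], we describe technicolor at low energy by an SM-like Higgs doublet with couplings up to dimension five. These couplings stand for flavor dynamics at the TeV scale, which we assume to conserve $P$ and baryon number.

Set $x=1+h/v$, with $v=246$ GeV and $L=(N,E)^T$. The neutral mass matrix in the basis $(N,w^0,\beta)$, and the charged one with rows $(E,w^-)$ and columns $(E^c,w^+)$, are
$$
\mathcal M_0=\begin{pmatrix}M_{NN}x^2&m_{Nw}x&m_{N\beta}x\\ m_{Nw}x&M_w(x)&m_{w\beta}x^2\\ m_{N\beta}x&m_{w\beta}x^2&M_{\beta\beta}+\frac\nu2(x^2-1)\end{pmatrix},\qquad
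\mathcal M_c=\begin{pmatrix}m_Ex&\sqrt2\,m_{Nw}x\\0&M_w(x)\end{pmatrix},
\tag{2.7}
$$
where $M_w(x)=M_{ww}[1+\frac\kappa2(x^2-1)]$.

Ref. [5] has $\kappa=2$ and $\nu=0$. The soft triplet mass makes $\kappa$ a free parameter, and $\nu$ is the coefficient of the singlet Higgs portal. The off-diagonal entry of $\mathcal M_c$ is required by gauge invariance, although it was left out of ref. [5].

We take all parameters real and look for a WIMP $\chi=\sin\theta\,w^0+\cos\theta\,\beta$ of mass $m$. Having no $N$ component, it does not couple to the $Z$. With $\Delta=M_{ww}-m$, the three rows of the eigenvalue equation give
$$
m_{N\beta}=-m_{Nw}\tan\theta,\qquad m_{w\beta}=-\Delta\tan\theta,\qquad M_{\beta\beta}=m+\Delta\tan^2\theta .
\tag{2.8}
$$
The $h\chi\chi$ coupling is
$$\frac1v\,\chi^T\partial_x\mathcal M_0\,\chi=\frac1v\left(\kappa M_{ww}\sin^2\theta+4m_{w\beta}\sin\theta\cos\theta+\nu\cos^2\theta\right).$$
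It vanishes precisely when
$$
\nu=(4\Delta-\kappa M_{ww})\tan^2\theta .
\tag{2.9}
$$
The $hh\chi\chi$ coupling then vanishes as well, because $\partial_x^2\mathcal M_0=\partial_x\mathcal M_0$ at $x=1$ in the $(w^0,\beta)$ block. For the original operator set, eq. (2.9) is simply $M_{ww}=2m$.

Blind spots are familiar from neutralinos [11], and the singlet–triplet portal was studied in refs. [4,12]. Equations (2.8) and (2.9) give the blind spots of the present model explicitly.

We choose $m_{Nw}$ nonzero, so that $N$ decays promptly, but small enough to neglect in cross sections. The state $\chi'=\cos\theta\,w^0-\sin\theta\,\beta$ then has mass $M'$ and an $h\chi\chi'$ coupling $y$ given by
$$
M'=M_{ww}+\Delta\tan^2\theta,\qquad y=\frac{\tan\theta}{v}\,(\kappa M_{ww}-2\Delta).
\tag{2.10}
$$

## 3 Model analysis

### 3.1 Gauge couplings

Each non-abelian factor of $H$ lies in a single node. Equation (2.4) gives $g_G^2/g_Y^2=2\,{\rm Tr}Y_L^2+2\,{\rm Tr}Y_R^2=\frac13+\frac43$. Hence at tree level
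$$
\alpha_1\equiv\tfrac53\alpha_Y=\alpha_2=\alpha_3=\alpha_{\rm TC}=\alpha_G .
\tag{3.1}
$$
This is the boundary condition assumed in ref. [6], and it contains that of ref. [5].

With $d\alpha_i^{-1}/d\ln\mu=-b_i/2\pi$, the light fields give
$$(b_1,b_2,b_3,b_{\rm TC})=\left(\tfrac{16}3,-\tfrac23,-5,-\tfrac{23}3\right).$$
We start from $\alpha^{-1}=127.95$, $\sin^2\theta_W=0.2312$ and $\alpha_3=0.1180$ at $m_Z$. One-loop SM running gives $\alpha_{1,2,3}^{-1}=(57.46,\,30.79,\,11.14)$ at 1 TeV.

As an illustration, place the new fields at 1 TeV and $\tilde g$ at 3 TeV. Then $\alpha_1=\alpha_2$ at $1.35\times10^{15}$ GeV, where
$$
\alpha_{1,2}^{-1}=33.75,\qquad \alpha_3^{-1}=33.72 .
\tag{3.2}
$$
Running $\alpha_{\rm TC}$ down from the same point gives a one-loop pole at
$$1.35\times10^{15}\ {\rm GeV}\times\exp\left(-\frac{2\pi\cdot33.75}{23/3}\right)=1.3\ {\rm TeV}.$$
Technicolor thus becomes strong at the right scale without additional techniflavors.

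The precision of eq. (3.2) should not be overinterpreted. Heavy fields of mass $m_k$ shift $\alpha_i^{-1}$ by $\sum_k b_i^{(k)}\ln(M_U/m_k)/2\pi$. For example, halving the masses of the 15 Dirac color triplets in table 2 shifts $\alpha_3^{-1}$ by 1.1. The technicolor scale is therefore determined only in order of magnitude.

Above $M_U$ each node has 48 Weyl triplets, one Weyl octet and 48 complex scalar triplets, so $b_G=-11+16+2+8=15$. At the reduced Planck mass this gives $\alpha_G^{-1}\simeq16$ at one loop. The gauge coupling remains perturbative.

### 3.2 Relic density

On the blind spot the only tree-level two-body channels are $\chi\chi\to W^+W^-$, through $w^\pm$ exchange, and $\chi\chi\to hh$, through $\chi'$ exchange. Write $\sigma v_r=\sigma_0+\sigma_1v_r^2$, where $v_r$ is the relative velocity, and define
$$D=m^2+M_{ww}^2,\qquad D'=m^2+M'^2,\qquad f(r)=1+\tfrac23r+\tfrac13r^2 .$$
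For $m_W,m_h\ll m$, appendix B gives
$$
\sigma_0=\frac{g^4m^2\sin^4\theta}{2\pi D^2},
\tag{3.3}
$$
$$
\sigma_1=\frac{4\Delta^2m^4\sin^4\theta}{\pi v^4D^2}\,f\!\left(\frac{m\Delta}{D}\right)+\frac{y^4(m+M')^2}{32\pi D'^2}\,f\!\left(-\frac{2m^3}{(m+M')D'}\right).
\tag{3.4}
$$

We take all other dark states at least as heavy as $3m/2$. Coannihilation is then suppressed by $e^{-x_f/2}$, where $x_f=m/T_f\simeq25$. The standard freeze-out formula [13] is
$$
\Omega_\chi h^2\simeq\frac{1.07\times10^9\,x_f\ {\rm GeV}^{-1}}{\sqrt{g_*}\,M_{\rm Pl}\,(\sigma_0+3\sigma_1/x_f)} .
\tag{3.5}
$$
With $g_*=86$ and $M_{\rm Pl}=1.22\times10^{19}$ GeV, the observed value 0.12 requires $\sigma_0+3\sigma_1/x_f\simeq2.0\times10^{-9}\ {\rm GeV}^{-2}$. At small $\theta$ the $p$-wave dominates, and we obtain the solutions in table 3.

| Operators | $M_{ww}$ | $\sigma_1v^4/(\theta^4m^2)$ | Mixing for $\Omega_\chi h^2=0.12$ |
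|---|---|---|---|
| $\kappa=2$, $\nu=0$, as in ref. [5] | $2m$ | $0.058+0.053$ | $\theta^2\simeq23\ {\rm GeV}/m$ |
| $\kappa=-1$, $\nu=\frac72m\tan^2\theta$ | $\frac32m$ | $0.033+0.197$ | $\theta^2\simeq16\ {\rm GeV}/m$ |

**Table 3.** Thermal solutions on the blind spot. The two terms in the third column come from $WW$ and $hh$.

The neglected terms, of relative order $v_r^2$, $\theta^2$ and $m_{W,h}^2/m^2$, can change the cross section by tens of percent. Since it scales as $\theta^4$, this only shifts the required angle.

The second row gives a solution for every $m$ between 0.35 and 1 TeV. Throughout that range the charged states lie above the 500 GeV bound used in refs. [5,6]. The triplet–Higgs coupling $|\kappa|M_{ww}/v$ is also smaller than at the accepted points of ref. [5], which have $M_{ww}\gtrsim0.8$ TeV and $\kappa=2$.

## 4 Constraints and results

### 4.1 Constraints on simple unified groups

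We now ask whether a more conventional four-dimensional theory could give the same spectrum. We allow any embedding and any fermion representation $\mathcal R$. Earlier studies of technicolor treated specific families of groups and representations [1,2]. For the SM alone, general embeddings were studied in refs. [14,15], and our argument is in the spirit of the representation-independent constraints of ref. [15].

Heavy fermions form a self-conjugate representation of $H$. So for a generator $A$ of $H$ and odd $p$, the trace ${\rm Tr}_{\mathcal R}A^p$ equals the trace over the light chiral fermions.

This trace is also an invariant polynomial of the unified group. Among simple algebras only $su(N)$ has a cubic invariant, and only $su(N)$, $so(10)$ and $e_6$ have quintic ones [16]. For $su(N)$, with defining representation $W$, the cubic trace is proportional to ${\rm Tr}_WA^3$, and
$$
{\rm Tr}_{\mathcal R}A^5=\xi\,{\rm Tr}_WA^5+\eta\,{\rm Tr}_WA^2\;{\rm Tr}_WA^3
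\tag{4.1}
$$
for some constants $\xi,\eta$.

Let $C$, $Z$ and $J$ be generators of color, technicolor and $SU(2)_L$. We denote their traces in the defining representations by $c_p$, $z_p$ and $j_p$. The Dynkin index $I$ is normalized to one for a defining representation.

**The SM cannot lie in a simple group $G_1$ that commutes with technicolor.** This holds for both technicolor groups of ref. [5], whatever the normalization of the couplings.

To see this, decompose $\mathcal R=\bigoplus_r\mathcal R_r\otimes r$ into technicolor representations $r$. Form the $G_1$ representations
$$\mathcal R_0=\bigoplus_r(\dim r)\,\mathcal R_r,\qquad \mathcal R_2=\bigoplus_rI(r)\,\mathcal R_r .$$
Take the terms of order $Z^2$ in the odd traces. They show that the odd SM traces of $\mathcal R_2$ are a positive multiple of those of
$$V=(1,2)_{1/6}+(1,1)_{-2/3}+(1,1)_{1/3}.$$

For $A=C+J+uY$ we have ${\rm Tr}_VA^3=uj_2/2-u^3/4$. This is nonzero, so $G_1=SU(N)$, and ${\rm Tr}_WA^3$ is nonzero and independent of $C$.

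The quark doublets give ${\rm Tr}_{\mathcal R_0}A^5$ the term $30\,c_3j_2$. The second term of eq. (4.1) contains no $c_3$, so ${\rm Tr}_WA^5$ must contain $c_3j_2$.

Now apply eq. (4.1) to $\mathcal R_2$, whose odd traces do not depend on $C$. The absence of $c_3j_2$ forces $\xi=0$. Since ${\rm Tr}_WA^2$ contains $c_2$, it then forces $\eta=0$. But ${\rm Tr}_VA^5$ contains $\frac56uj_4\neq0$, which is a contradiction.

**If a simple group contains all of $H$ and gives $\alpha_2=\alpha_3$, then it is $SU(N)$ and the common embedding index is $k\ge12$.** The technicolor index $k_T\geq1$ is arbitrary here.

For $A=C+Z+J$ the light fermions give
$$
{\rm Tr}_{\mathcal R}A^5=10\,j_2\,(3c_3+z_3).
\tag{4.2}
$$
A quintic invariant must therefore exist. The rank of $SO(10)$ is too small to contain $H$.

Consider $SU(N)$, and write $W=\bigoplus(r,r',j)$ under color, technicolor and $SU(2)_L$. Define $a(r)$ and $F(r)$ by
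$${\rm Tr}_rC^3=a(r)\,c_3,\qquad {\rm Tr}_rC^5=\tfrac56F(r)\,c_2c_3 .$$
Then $(I,a,F)=(1,1,1)$ for a triplet and $(6,0,0)$ for an octet. For a sextet, expanding the character $\frac12[({\rm Tr}\,e^C)^2+{\rm Tr}\,e^{2C}]$ gives $(5,7,31)$. Conjugation reverses the signs of $a$ and $F$. All larger representations have $I\ge15$. Set
$$
\begin{aligned}
A_c&=\textstyle\sum a(r)\dim r'\dim j,& F_c&=\textstyle\sum F(r)\dim r'\dim j,\\
B_c&=\textstyle\sum a(r)\dim r'\,I(j),& D_c&=\textstyle\sum a(r)\,I(r')\dim j ,
\end{aligned}
$$
and define $A_T,B_T,D_T$ by exchanging $r$ and $r'$.

We have ${\rm Tr}_WA^2=kc_2+k_Tz_2+kj_2$. Comparing the coefficients of $c_2c_3$, $z_2c_3$, $j_2c_3$, $c_2z_3$ and $j_2z_3$ in eqs. (4.1) and (4.2) gives
$$
\begin{gathered}
\tfrac56\xi F_c+\eta kA_c=0,\qquad 10\xi D_c+\eta k_TA_c=0,\qquad 10\xi B_c+\eta kA_c=30,\\
10\xi D_T+\eta kA_T=0,\qquad 10\xi B_T+\eta kA_T=10 .
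\end{gathered}
$$
The last two equations give $\xi(B_T-D_T)=1$. The first three then imply
$$
B_c-\tfrac1{12}F_c=3(B_T-D_T)\ne0,\qquad 12kD_c=k_TF_c .
\tag{4.3}
$$
In particular, $F_c$ is a multiple of 12.

Suppose $k\le11$, and let $n_6$ and $n_3$ be the net numbers of color sextets and triplets in $W$. Then $F_c=31n_6+n_3$ and $5|n_6|+|n_3|\le11$. Divisibility by 12 leaves two cases.

1. $(n_6,n_3)=(0,0)$. By eq. (4.3), $|B_c|\ge3$. A sextet with weak isospin would use at least ten units of $k$, leaving no room for the antisextets required by $n_6=0$. A color triplet with isospin one or more would contribute at least 12 to the weak index. So $W$ contains at least three copies of $(3,2)$, or of its conjugate. These make six triplets, and $n_3=0$ requires six more of the opposite type. Thus $k\ge12$, a contradiction.

2. $(n_6,n_3)=\pm(1,5)$. There are then exactly one sextet and five triplets, so $k=10$. Equation (4.3) gives $|D_c|=3k_T/10\neq0$. Five color triplets can hold only one nontrivial technicolor multiplet, of dimension three. Hence $|D_c|=1$ and $k_T=10/3$, which is not an integer.

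For $E_6$, eq. (4.1) holds with $W=27$ and $\eta=0$. Since $H$ has maximal rank, its simple factors are generated by roots and have index $k=6$ in the 27. The same argument excludes this case, which completes the proof.

An index $k\geq12$ implies $\alpha_G=k\alpha_3\gtrsim0.35$, in a group with $N\ge8$. Then $N\alpha_G\gtrsim2.8$, which is comparable to QCD at $\alpha_s\simeq0.9$. A weakly coupled simple completion does not exist.

### 4.2 The number of factors

Consider $SU(3)^n$ theories whose chiral fermions are bifundamentals, with a symmetry acting transitively on the factors. Let four factors be $c$, TC, $L$ and $R$, with hypercharge as in eq. (2.4), and let the others be completely broken. **The spectrum (2.1) then requires $n\ge8$.**

For each pair of nodes, let $w_{ij}$ be the sum of the absolute net numbers of $(3,\bar3)$ and $(3,3)$ fermions. These weights are preserved by the symmetry, even if it involves charge conjugations. The light spectrum fixes
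$$w_{cL}=w_{cR}=3,\qquad w_{{\rm TC},L}=w_{{\rm TC},R}=1,\qquad w_{LR}=4,\qquad w_{c,{\rm TC}}=0 .$$
Indeed, the weights $w_{cL}$ and $w_{cR}$ count colored doublets and triplets with $|Y|=2/3$, and similarly for technicolor. The weight $w_{LR}$ counts singlets with $|Y|=1$ and doublets with $|Y|=5/6$. No other pair of nodes produces these states.

By transitivity, every node has at least two links of weight 3, two of weight 1, one of weight 4 and one of weight 0. Hence $n\ge7$. For $n=7$ each node would have exactly one link of weight 4, and these links would pair up an odd number of nodes. The theory of section 2 is therefore minimal in this class.

### 4.3 Proton decay and dark matter searches

*Proton decay.* The phase $U(1)_1\subset U(3)_1$ acts on the light fields as three times baryon number. No field in eq. (2.3) is charged under it, and the soft terms conserve it. The proton is therefore stable to all orders in perturbation theory, irrespective of the value of $M_U$.

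*Direct detection.* On the locus (2.8)–(2.9), both the spin-independent and the spin-dependent amplitudes vanish at tree level. At this order the solutions of table 3 satisfy the LZ limits [17] and any future improvement of them. The weakly scattering points found in refs. [5,6] relied instead on a CP-violating pseudoscalar coupling.

*Indirect detection.* Only $\sigma_0$ survives at galactic velocities. For the second row of table 3 at $m=500$ GeV it is about $10^{-28}\ {\rm cm^3\,s^{-1}}$, less than one percent of the canonical thermal value.

*Higgs decays.* The WIMP is too heavy to give an invisible width. For the diphoton rate, a constraint also examined in ref. [6], we use the low energy theorem [18]. Heavy fermions of unit charge add $\frac43\,\partial\ln\det\mathcal M_c/\partial\ln x$ to the SM amplitude, which is $-6.5$. From eq. (2.7),
$$
\frac{\Gamma(h\to\gamma\gamma)}{\Gamma_{\rm SM}}\simeq\left[1-\frac{4(1+\kappa)}{3\times6.5}\right]^2 ,
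\tag{4.4}
$$
independently of the mixing. As in the effective theory of ref. [5], technihadron loops are not included. The original value $\kappa=2$ gives 0.15, whereas the second row of table 3 gives the SM rate.

### 4.4 Discussion

The spectrum, the relation (3.1), the stability of the proton and the results of sections 4.1 and 4.2 involve no numerical approximation. The running is a one-loop calculation, and the DM results hold at tree level in the effective theory.

Several things remain assumed. The parity $P$ and the global phases are imposed symmetries. The flavor sector that generates the Higgs couplings is not constructed, and, as in refs. [5,6], we assume that it does not spoil the running. The blind spot and the value $\kappa=-1$ are parameter choices and do not follow from a symmetry.

We have not refitted the oblique parameters. They depend on $m_E$ and $M_{NN}$, which drop out of table 3, and on the technicolor contribution, so the tension in $S$ identified in ref. [5] may persist. We also assume reheating below $M_U$, which removes heavy relics and topological defects. The cosmology of the neutral Goldstone bosons, the color octet and the technibaryons is not studied here.

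## 5 Conclusions

We have shown that the dark matter model of ref. [5] has a unified origin. Its light fermions arise from a renormalizable $SU(3)^8\rtimes Z_8$ theory in which all four gauge couplings are equal by symmetry. The adjoint fermions are light without tuning, the dark triplet and doublet share a multiplet, and the proton is perturbatively stable.

A simple group commuting with technicolor cannot give this spectrum, and a simple group containing technicolor would have to be strongly coupled. Within the class of bifundamental theories considered, eight factors are necessary.

The low energy theory has thermal solutions for WIMP masses from 0.35 to 1 TeV, with no tree-level nuclear scattering and no leptonic shift of the diphoton rate. The main open problem is to construct the flavor sector within the same unified theory.

## A Scalar potential

We build the potential as a sum of squared norms of covariant constraints of degree at most two, with powers of $M_U$ supplied on dimensional grounds. The first constraints are
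$$\sigma_i\sigma_j=0\quad(i\ne j),\qquad \sum_i\sigma_i=M_U .$$
Their solutions are the eight translates of $\sigma_i=M_U\delta_{i0}$, and each is nondegenerate.

A node-dependent mass parameter $M_Uf_i$ can now be made $Z_8$ covariant by replacing it with $\sum_kf_{i-k}\sigma_k$. We replace $M_U^2f_i$ by $M_U$ times the same sum. Parameters attached to pairs of nodes are treated in the same way. The degree of a constraint stays at most two.

With this understanding, we impose the following conditions on the remaining scalars, at every node or pair of nodes.

1. The squared norm of each multiplet equals its value in eq. (2.3). For each multiplet $\varphi$ that vanishes there, we also impose $M_U\varphi=0$.
2. $\phi_i^\dagger\phi_i=M_U^2\mathbb 1$ for spectators, and zero otherwise.
3. $M_U\Phi_{ij}=\phi_i\phi_j^\dagger$ and $M_U\Sigma_{ij}={\rm cof}\,\Phi_{ij}^*$, where cof is the cofactor matrix. For the pair of nodes 0 and 2 the left-hand sides are replaced by zero.
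4. With $X=X_i$, $\Phi=\Phi_{i,i-2}$ and $\Sigma=\Sigma_{i,i-2}$,
$$X\Phi^\dagger=0,\qquad \epsilon_{prs}X^r{}_\alpha\Phi^s{}_\gamma=0,\qquad \epsilon_{prs}X^r{}_\alpha\Sigma^s{}_\gamma=0,\qquad \epsilon^{\alpha\gamma\delta}X^r{}_\gamma\Sigma^s{}_\delta=0 .$$

The resulting potential is invariant, quartic and nonnegative, and it vanishes on eq. (2.3).

Conversely, take any zero of the potential and translate it so that $\sigma_0=M_U$. The symmetries $U(3)_a$ and $U(1)'_i$ bring $\phi_a$ and $\rho_i$ to the form (2.3). Condition 3 then fixes $\Phi_{ab}$ and $\Sigma_{ab}$.

At $i=2$, the two middle equations of condition 4 make all columns of $X$, $\Phi$ and $\Sigma$ parallel. We can rotate them to the third direction, so that only the third rows are nonzero. The other two equations make the third row of $X$ orthogonal to that of $\Phi$ and parallel to that of $\Sigma$. The group $SU(3)_0\times U(1)'_2$ then brings them to the form (2.3). The minimum is thus unique up to symmetries.

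It remains to check that the linearized constraints allow only symmetry directions. This is immediate for $\phi_i$ and $\rho_i$, and for the fields fixed linearly by conditions 1 and 3.

At $i=2$, the linearized middle equations of condition 4 give, for $r=1,2$,
$$\delta X^r{}_\alpha=\delta\Sigma^r{}_\alpha=\varepsilon^r\delta_{\alpha2},\qquad \delta\Phi^r{}_\alpha=\varepsilon^r\delta_{\alpha3}.$$
This is an $SU(3)_2$ rotation. The third rows contain 18 real variables. They obey three norm conditions, two real orthogonality conditions and four real parallelism conditions, all independent. The nine remaining directions are those of $SU(3)_0\times U(1)'_2$.

The Hessian is therefore positive transverse to the symmetry orbit. By the implicit function theorem, small invariant changes of the potential preserve the minimum and its unbroken symmetry.

## B Annihilation amplitudes

Let the incoming momenta be $p_{1,2}=(E,\pm\mathbf p)$ with $|\mathbf p|=mv_r/2$. The outgoing momenta are $k_{1,2}=(E,\pm\mathbf k)$ with $|\mathbf k|\simeq m$. A slash is written as a hat below, and $\mathbf n=\mathbf k/|\mathbf k|$.

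To first order in $\mathbf p$, the spinors obey
$$\bar v\gamma^0u=0,\qquad \bar v\boldsymbol\gamma u=2m\,\mathbf s,\qquad \bar vu=-2\,\mathbf p\cdot\mathbf s ,$$
where $\mathbf s$ is the spin-triplet vector and $\sum_{\rm spins}s_is_j^*=2\delta_{ij}$.

For exchange of a fermion of mass $M$, put $S_i=(\hat p_1-\hat k_i-M)^{-1}$ and $D=m^2+M^2$. The denominators are $-(D\mp2\,\mathbf p\cdot\mathbf k)$, and expanding them gives
$$
\bar v(S_1+S_2)u=\frac{4(m+M)}{D}\,\mathbf p\cdot\mathbf s-\frac{8m^3}{D^2}(\mathbf n\cdot\mathbf p)(\mathbf n\cdot\mathbf s).
\tag{B.1}
$$
For distinct final particles, $\sigma v_r=\overline{|\mathcal A|^2}/32\pi m^2$. An amplitude of the form $K[\mathbf p\cdot\mathbf s+r(\mathbf n\cdot\mathbf p)(\mathbf n\cdot\mathbf s)]$ therefore gives
$$
\sigma v_r=\frac{K^2f(r)}{256\pi}\,v_r^2 .
\tag{B.2}
$$

*Higgs pairs.* The amplitude is $y^2$ times eq. (B.1) with $M=M'$. Including a factor $1/2$ for identical bosons yields the second term of eq. (3.4).

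*Longitudinal $W$ pairs.* The vertex is $g\sin\theta\,\gamma^\mu$, the polarization vectors are $\epsilon_i\simeq k_i/m_W$, and $M=M_{ww}$. The Dirac equation gives
$$\bar v\,\hat k_2S_1\hat k_1\,u=-\bar v\,(\hat k_2+\Delta+\Delta^2S_1)\,u .$$
We add the crossed diagram and use $\bar v(\hat k_1+\hat k_2)u=0$. Up to an overall sign,
$$
\mathcal A=\frac{4\sin^2\theta}{v^2}\,\bar v\left[2\Delta+\Delta^2(S_1+S_2)\right]u
=-\frac{32\,m^2\Delta\sin^2\theta}{v^2D}\left[\mathbf p\cdot\mathbf s+\frac{m\Delta}{D}(\mathbf n\cdot\mathbf p)(\mathbf n\cdot\mathbf s)\right].
$$
Equation (B.2) then gives the first term of eq. (3.4).

*Transverse $W$ pairs.* At rest, only the totally antisymmetric product of the three gamma matrices survives in the sum of the two diagrams. Thus
$$|\mathcal A|=\frac{2g^2m\sin^2\theta}{D}\,\left|\mathbf n\cdot(\boldsymbol\epsilon_1\times\boldsymbol\epsilon_2)\right|\,\left|\bar v\gamma^0\gamma^5u\right| .$$
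There are two polarization states, and $\sum_{\rm spins}|\bar v\gamma^0\gamma^5u|^2=8m^2$. Hence $\overline{|\mathcal A|^2}=16g^4m^4\sin^4\theta/D^2$, which gives eq. (3.3). For $\sin\theta=1$ and $\Delta=0$ it reduces to the known wino result $2\pi\alpha_2^2/m^2$.
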